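\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gk}{\mathfrak{g}_k}
\newcommand{\kb}{\overline{k}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\title[On isogeny and isomorphism of function fields]{On isogeny and isomorphism of Severi-Brauer and quadric function fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clark classified the function fields of cyclic Severi-Brauer varieties, and of quadrics of dimension at most two, by their Brauer kernels. We give a short proof of his theorem, valid in all characteristics, which starts from Ch\^atelet's theorem and assumes neither Amitsur's theorems nor the algebraic theory of quadratic forms. One clause of the original statement is false; we give a counterexample and a repair. We also shorten the application to elementary equivalence of genus one function fields, and remove one of its hypotheses.
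\end{abstract}

\maketitle

\noindent
Notation: $\kb$ is a separable closure of the field $k$, and $\gk=\Gal(\kb/k)$. Varieties are smooth, projective and geometrically integral, and $\overline X$ stands for $X_{\kb}$. Maps are defined over $k$ unless we say otherwise.

\section{Introduction}

\subsection{Elementary equivalence and isomorphism}
Write $K\equiv L$ if the fields $K$ and $L$ satisfy the same first-order sentences. For finitely generated fields one asks whether this forces $K\cong L$. Pop came close to an answer in 2002.

\begin{thm}[{\cite[Theorem A]{Pop1}}]\label{pop}
If $K\equiv L$ are finitely generated fields, then each is isomorphic to a subfield of finite index in the other.
\end{thm}

\noindent
This led Clark \cite{Clark} to a geometric question: when must two function fields which embed in each other be isomorphic? His answer for Severi-Brauer varieties and quadrics is our subject. Its proof does not involve Theorem \ref{pop}, which we use only in the applications to curves.

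For the applications it is convenient to have constants in the language. Write $K\equiv_k L$ if two extensions of $k$ satisfy the same sentences with constants from $k$. Let $k$ be the \textbf{absolute subfield} of $K$, that is, the algebraic closure of the prime field in $K$. If $K\equiv L$, then $k$ can be identified with the absolute subfield of $L$ in such a way that $K\equiv_k L$. Indeed, $K$ and $L$ have isomorphic ultrapowers (Keisler-Shelah), and the absolute subfield does not grow in an ultrapower. We then also have $lK\equiv_l lL$ for each finite $l/k$, because $lK=l\otimes_kK$ is interpreted in $K$ through the structure constants of $l/k$.

\subsection{Isogeny and the Brauer kernel}
Two function fields over $k$ are \textbf{isogenous} if each admits a $k$-embedding into the other. The \textbf{Brauer kernel} of $K=k(X)$ is
\[\kappa(X)=\kappa(K/k)=\ker\bigl(\Br(k)\to\Br(K)\bigr).\]
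A $k$-embedding $K_1\to K_2$ gives $\kappa(lK_1/l)\subset\kappa(lK_2/l)$ for every finite $l/k$. So isogenous fields have the same Brauer kernels over all such $l$.

\subsection{Statement of results}
Let $SB_n$ and $Q_n$ consist of the function fields of the $n$-dimensional Severi-Brauer varieties and smooth quadrics over $k$, respectively. An element of $SB_n$ is \textbf{cyclic} if the associated division algebra has a maximal subfield which is a cyclic Galois extension of $k$.

\begin{thm}\label{main}
Let $k$ be any field and $n\geq1$.

\noindent a) For $K_1,K_2\in SB_n$ with $K_1$ cyclic, these conditions are equivalent:

i) $K_1\cong_k K_2$.

ii) $K_1$ is isogenous to $K_2$.

iii) $\kappa(K_1/k)=\kappa(K_2/k)$.

\noindent b) For $K_1,K_2\in Q_n$ with $n\leq2$, these conditions are equivalent:

i) $K_1\cong_k K_2$.

ii) $K_1$ is isogenous to $K_2$.

iii) $\kappa(lK_1/l)=\kappa(lK_2/l)$ whenever $[l:k]\leq2$.

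\noindent c) For $K_1\in SB_n$ and $K_2=k(X)\in Q_n$ with $n>1$, these conditions are equivalent:

i) $K_1$ and $K_2$ are both purely transcendental over $k$.

ii) $K_1\cong_k K_2$.

iii) $K_1$ is isogenous to $K_2$.

iv) $\kappa(K_1/k)=\kappa(K_2/k)$, and the quadric $X$ has a $K_1$-point.
\end{thm}

\noindent
In each part, every condition visibly implies the next. We have to prove that the last implies the first.

\medskip\noindent
Remarks:

\noindent$\bullet$ This is Theorem 7 of \cite{Clark}, in the numbering of the 2004 arXiv version. There, characteristic $2$ is excluded from b) and c).

\noindent$\bullet$ In that version, condition c)iv) asks only for equal Brauer kernels. In that form it does not imply the other three, for any $n>1$; see \S5.2. Equality of the kernels does force $K_1$ to be rational, and we prove this. The corrected condition suffices for Clark's Corollaries 8 and 9, which read as follows.

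\begin{cor}\label{cor}
a) Let $k$ be algebraic over its prime field, and let $K_1,K_2$ be as in any part of Theorem \ref{main}. If $K_1\equiv K_2$, then $K_1\cong K_2$.

\noindent b) Let $K$ be the function field of a genus zero curve over a number field. If $L\equiv K$ is finitely generated, then $L\cong K$.
\end{cor}

\noindent
Proof: a) After replacing the variety of $K_2$ by its conjugate under an automorphism of $k$, we have $K_1\equiv_kK_2$. Having a point on a given variety, or splitting a given Brauer class, is a first-order property with constants. So the last condition of the relevant part of Theorem \ref{main} holds.

b) By Theorem \ref{pop} and Riemann-Hurwitz, $L$ is also the function field of a conic over the same number field. Apply a). \qed

\medskip
The other result of \cite{Clark} on elementary equivalence concerns genus one.

\begin{thm}\label{genusone}
Let $C$ be a genus one curve over a number field $k$, whose Jacobian $E$ has no complex multiplication over $\kb$. Every finitely generated field $L\equiv k(C)$ is isomorphic to $k(C')$ for an $E$-torsor $C'$ with $\langle[C']\rangle=\langle[C]\rangle$ in $H^1(k,E)$. If $[C]$ has order $1$, $2$, $3$, $4$ or $6$, then $L\cong k(C)$.
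\end{thm}

\noindent
Theorem 10 of \cite{Clark} is the last assertion, under the further hypothesis that $E(k)$ is finite or that $E$ is alone in its isogeny class. Pop \cite{Pop2} has since characterized every function field of a curve over a global field, among finitely generated fields, by a single sentence. The interest of Theorem \ref{genusone} therefore lies in its proof, which adds to Theorem \ref{pop} only a count of cosets.

\subsection{Earlier proofs}
Part a) of Theorem \ref{main} goes back to Witt \cite{Witt} for $n=1$ and to Amitsur \cite{Amitsur} in general; Clark quotes their theorems. The equivalence of i) and ii) in part b) is due to Ohm \cite{Ohm}, using theorems of Cassels-Pfister and Wadsworth. Clark obtains b) from the Galois cohomology of the automorphism group of $\PP^1\times\PP^1$.

The shortest proof that we can assemble from the literature runs as follows. One computes Brauer kernels from the exact sequence
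\[\Pic(\overline X)^{\gk}\to\Br(k)\to\Br(k(X))\]
and an identification of its first map (\cite[\S5.4]{GS}, \cite{Liedtke}; see \cite{Kollar1} for a treatment by vector bundles). For a), one reduces to division algebras by a separate birational argument, presents the two algebras by explicit cocycles, and builds an equivariant map between the two twisted projective spaces. The most direct version of this is by C-Ramachandran \cite{CR}, who uses the monomials (\ref{arcs}) below and solves for coefficients that make them equivariant. For b), one describes a quadric surface as a Weil restriction of a conic, in terms of its discriminant and quaternion algebra (\cite[Th\'eor\`eme 2.5]{CTS}; see \cite[Remark 2.7]{BKK} and \cite{Trepalin}).

We borrow the monomials and the Weil restriction, and Lemma \ref{degree} is a variant of \cite[Theorem 1.1]{Liedtke}. None of these is claimed as new, and all that we need of them is proved below. The savings are the following.

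\noindent$\bullet$ We do not prescribe the target of the monomial map. The monomials span a Galois-stable space, which supplies a target, and we recognize that target afterwards by its Brauer class. This removes the presentation of the algebras, the coefficients and the reduction to division algebras.

\noindent$\bullet$ One short lemma on rational maps computes every Brauer kernel we need, without the exact sequence or the Picard functor.

\noindent$\bullet$ The structure of a quadric surface is read off from one plane section. No invariants of quadratic forms or twisted automorphism groups appear, and characteristic $2$ needs no separate treatment.

\section{Brauer kernels}

\subsection{Preliminaries}
Let $P$ be a Severi-Brauer variety of dimension $n$, so $\overline P\cong\PP^n$. Each $\sigma\in\gk$ acts on $\overline P$ through a $\sigma$-semilinear bijection $g_\sigma$ of the space of linear forms, unique up to a scalar. Thus
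\[g_\sigma g_\tau=c(\sigma,\tau)\,g_{\sigma\tau},\qquad c(\sigma,\tau)\in\kb^{\times}.\]
The class of the factor set $c$ is $[P]\in\Br(k)$. Up to a sign convention, which will play no role, it is the class of the central simple algebra of degree $n+1$ attached to $P$. As usual, all such data are chosen over a finite Galois extension of $k$.

We use two textbook facts \cite[Chapters 4 and 5]{GS}.

\smallskip\noindent
(F1) Every Brauer class has the form $[P]$. We have $(n+1)[P]=0$, and $P$ is determined up to isomorphism by $n$ and $[P]$.

\noindent
(F2) (Ch\^atelet) A field $F\supset k$ splits $[P]$ if and only if $P(F)\neq\emptyset$, if and only if $P_F\cong\PP^n_F$.

\smallskip\noindent
We also use two elementary remarks. A smooth quadric with a rational point is rational, by projection from that point. A projective variety with an $F(t)$-point has an $F$-point: take coprime polynomial coordinates and put $t=0$. By (F2), the second remark shows that $\Br(F)\to\Br(F(t))$ is injective.

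\subsection{The Brauer class of the target of a rational map}

\begin{lemma}\label{degree}
Let $P,P'$ be Severi-Brauer varieties, $X\subset P$ a subvariety, and $\varphi:X\dashrightarrow P'$ a rational map. If $\varphi^*\OO(1)\cong\OO(r)$ on $\overline X$, then $[P']=r[P]$.
\end{lemma}

\noindent
Proof: The map $\varphi$ is a morphism on an open set $U\subset X$ whose complement has codimension at least two, so the invertible functions on $\overline U$ are constant. Let $g_\sigma,c$ and $g'_\sigma,c'$ be the data attached to $P$ and $P'$. We may view $g_\sigma$ and $g'_\sigma$ as lifts of $\sigma$ to the line bundles $\OO(1)$. Then $\varphi^*g'_\sigma$ and $g_\sigma^{\otimes r}$ are two lifts of $\sigma$ to the same line bundle on $\overline U$, so they differ by a constant $\lambda_\sigma$. Hence $c'/c^r$ is the coboundary of $\lambda$. \qed

\begin{prop}\label{kernel}
Let $X$ be a subvariety of a Severi-Brauer variety $P$. If every $\gk$-invariant element of $\Pic(\overline X)$ is a multiple of the hyperplane class, then $\kappa(X)=\langle[P]\rangle$. In particular, $\kappa(P)=\langle[P]\rangle$.
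\end{prop}

\noindent
Proof: By (F2), $[P']\in\kappa(X)$ if and only if there is a rational map $\varphi:X\dashrightarrow P'$. The inclusion is such a map for $P'=P$. For any such $\varphi$, the class $\varphi^*\OO(1)$ is invariant, so it is some $\OO(r)$, and Lemma \ref{degree} applies. \qed

\section{Severi-Brauer varieties}

\noindent
Proof of Theorem \ref{main}a): Let $K_1=k(P)$ and $K_2=k(P')$ have the same Brauer kernel, and put $N=n+1$. By Proposition \ref{kernel}, $[P]$ and $[P']$ generate the same group, whose order $e$ divides $N$. Every unit modulo $e$ lifts to a unit modulo $N$, so
\[[P']=r[P]\quad\text{with}\quad 0<r<N,\quad\gcd(r,N)=1.\]

\noindent
Step 1: We choose coordinates which $\gk$ rotates. The algebra of $P$ is $A=M_s(D)$, where the division algebra $D$ has a cyclic maximal subfield $L$, of degree $m=N/s$. Write $A\otimes\kb=\End(V)$ and $\overline P=\PP(V)$. The diagonal subalgebra $L^s\subset A$ acquires over $\kb$ exactly $N$ primitive idempotents. They are orthogonal, so their images in $V$ are $N$ independent points of $\overline P$. The group $\gk$ permutes these points through $\Gal(L/k)$, a generator acting as a product of $s$ disjoint $m$-cycles. Translation by $s$ on $\Z/N\Z$ has the same cycle type. Taking the points as coordinate points, we therefore get coordinates $x_i$, $i\in\Z/N\Z$, which each $g_\sigma$ permutes, up to scalars, by a translation of the indices.

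\medskip\noindent
Step 2: Consider the $N$ distinct monomials
\begin{equation}\label{arcs}
y_i=x_ix_{i+1}\cdots x_{i+r-1},\qquad i\in\Z/N\Z.
\end{equation}
The $g_\sigma$ permute them up to scalars. So the $g_\sigma$ act on their span, and do so with factor set $c^r$ because the $y_i$ have degree $r$. By Galois descent, $(y_0:\cdots:y_n)$ is a rational map over $k$ from $P$ to an $n$-dimensional Severi-Brauer variety of class $r[P]$. By (F1), that variety is $P'$.

\medskip\noindent
Step 3: We have $y_{i+1}/y_i=x_{i+r}/x_i$. Since $r$ generates $\Z/N\Z$, every $x_j/x_i$ is a product of such ratios. Hence the map is birational, and $K_1\cong_kK_2$. \qed

\medskip\noindent
Remark: Reflections of $\Z/N\Z$ also permute the monomials (\ref{arcs}). So the proof works whenever $\gk$ permutes $N$ independent points of $\overline P$ through the dihedral group of the $N$-gon; compare \cite{Krashen}. Amitsur conjectured that no hypothesis on $P$ is needed. Koll\'ar \cite{Kollar2} proved this when the index is not a prime power.

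\section{Conics and quadric surfaces}

\noindent
For a conic $C$ we have $2[C]=0$, so $\kappa(C)=\{0,[C]\}$ by Proposition \ref{kernel}. By (F1) this group determines $C$, which proves Theorem \ref{main}b) for $n=1$.

\subsection{The two rulings}
Let $X\subset\PP^3$ be a smooth quadric surface. Then $\overline X\cong\PP^1\times\PP^1$. The classes of the two rulings form a basis of $\Pic(\overline X)$, and their sum is the hyperplane class. Let $l$ be the field of definition of the rulings, a Galois extension of $k$ of degree at most two.

The polar plane of a $k$-point off $X$ is not tangent to $X$, so it cuts out a smooth conic $C\subset X$. Each line of $\overline X$ meets $\overline C$ exactly once. Thus $\overline C$ parameterizes both rulings, and we may identify $\overline X$ with $\overline C\times\overline C$. The pair $(p,q)$ is the point where the line of the first ruling through $p$ meets the line of the second ruling through $q$. From this description,
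\begin{equation}\label{action}
\sigma(p,q)=\begin{cases}(\sigma p,\sigma q)&\text{if $\sigma$ fixes $l$,}\\(\sigma q,\sigma p)&\text{otherwise.}\end{cases}
\end{equation}
Let $X'$ be a second smooth quadric surface, with field $l'$ and conic $C'$.

\begin{lemma}\label{surface}
a) For a finite separable extension $F/k$, we have $\kappa(X_F)=\{0,[C_F]\}$ if $l\subset F$, and $\kappa(X_F)=0$ otherwise.

\noindent b) If $[C_l]=0$, then $X$ is rational over $k$.

\noindent c) If $l=l'$ and $[C_l]=[C'_l]$, then $X\cong X'$.
\end{lemma}

\noindent
Proof: a) If $l\subset F$, then $X_F\cong C_F\times C_F$. By (F2) its function field is $F(C)(t)$, so $\kappa(X_F)=\kappa(C_F)$. Otherwise the Galois group of $F$ interchanges the rulings, and Proposition \ref{kernel} applies with $P=\PP^3_F$.

Now let $\tau$ generate $\Gal(l/k)$.

b) There is a point $p\in C(l)$, and $(p,\tau p)$ is a $k$-point of $X$ by (\ref{action}).

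c) There is an isomorphism $f:C_l\to C'_l$. Let $f^\tau$ be its conjugate. By (\ref{action}), the isomorphism $f\times f^\tau:\overline X\to\overline{X'}$ commutes with $\gk$. \qed

\subsection{The proof of Theorem \ref{main}b)}
Suppose that $k(X)$ and $k(X')$ satisfy iii). If $[C_l]$ and $[C'_{l'}]$ both vanish, then both surfaces are rational and we are done. So assume, say, that $[C_l]\neq0$. Then
\[\kappa(X'_l)=\kappa(X_l)=\{0,[C_l]\}\neq0.\]
By Lemma \ref{surface}a) for $X'$, this forces $l'\subset l$ and $[C'_l]=[C_l]$. In particular $[C'_{l'}]\neq0$, so by symmetry $l\subset l'$. Lemma \ref{surface}c) now gives $X\cong X'$. \qed

\section{Comparing the two families}

\subsection{The proof of Theorem \ref{main}c)}
We first show that $\kappa(X)=0$ for a quadric $X$ of dimension $n\geq3$. Over $\kb$ its equation can be written
\[x_0x_1+q(x_2,\dots,x_{n+1})=0.\]
Here $q$ defines a smooth quadric of dimension $n-2\geq1$, so $q$ is irreducible. The hyperplane section $x_0=0$ is therefore a prime divisor, and its complement is an affine space. Hence it generates $\Pic(\overline X)$, and Proposition \ref{kernel} applies with the ambient space $\PP^{n+1}$.

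Now assume iv), with $K_1=k(P)$. Then $[P]\in\kappa(X)$. If $n\geq3$, this gives $[P]=0$. If $n=2$, then $[P]$ is killed by $3$, and also by $2$ by Lemma \ref{surface}a), so again $[P]=0$. Thus $K_1\cong k(t_1,\dots,t_n)$. Since $X$ has a point over this field, it has a $k$-point, and so it is rational. This proves i), and completes the proof of Theorem \ref{main}. \qed

\subsection{Equal kernels are not enough}
Take $k=\Q$, $n\geq2$, $K_1=\Q(t_1,\dots,t_n)$ and
\[X:\ x_0^2+\cdots+x_n^2+2x_{n+1}^2=0.\]
Then $X(\Q)=\emptyset$, so $\Q(X)$ does not embed in $K_1$. Yet both Brauer kernels vanish. For $n\geq3$ we have just seen this. For $n=2$, the two lines $x_0=ix_1$, $x_2=\pm i\sqrt2\,x_3$ are conjugate and meet in a point. So the rulings are interchanged, and Lemma \ref{surface}a) applies.

\section{Curves of genus one}

\subsection{Counting cosets}
Duret \cite{Duret} and Pierce \cite{Pierce} studied elementary equivalence of elliptic function fields over algebraically closed fields. Clark adapted Pierce's test, which asks whether all nonconstant points lift along certain isogenies. He needs a finite Mordell-Weil group in order to exclude the constant points by name. We count cosets instead, and the contribution of the constant points cancels.

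\begin{prop}\label{count}
Let $E,E'$ be elliptic curves over a number field $F$, with $\End_F(E)=\Z$. If $F(E)\equiv_FF(E')$, then $E\cong E'$.
\end{prop}

\noindent
Proof: All homomorphisms here are over $F$. Let $\psi:A\to B$ be an isogeny of elliptic curves. We have $A(F(E))=A(F)\oplus\Hom(E,A)$, functorially in $A$, so
\[[B(F(E)):\psi A(F(E))]=[B(F):\psi A(F)]\cdot[\Hom(E,B):\psi\Hom(E,A)].\]
Both factors are finite, the first by the weak Mordell-Weil theorem. The value of the left side is thus expressed by a sentence with constants from $F$, and it is the same for $E'$. Cancelling the first factor gives
\begin{equation}\label{index}
[\Hom(E,B):\psi\Hom(E,A)]=[\Hom(E',B):\psi\Hom(E',A)].
\end{equation}
First take $\psi=[2]:E\to E$. The left side of (\ref{index}) is $2$, so the free abelian group $\Hom(E',E)$ has rank one. Next take $\psi:E'\to E$ to be a generator of this group. The right side of (\ref{index}) is now $1$, so $\mathrm{id}_E\in\psi\Hom(E,E')$. Hence $\psi$ has degree one. \qed

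\subsection{The proof of Theorem \ref{genusone}}
As in \S1.1, arrange that $k(C)\equiv_kL$. By Theorem \ref{pop} and Riemann-Hurwitz, $L=k(C')$ for a genus one curve $C'/k$. Let $E'$ be its Jacobian. Each curve has a point over its own function field, hence over that of the other. This gives $k$-morphisms $u:C'\to C$ and $v:C\to C'$, possibly constant.

We claim that $E\cong E'$ over $k$. If both curves have $k$-points, this is Proposition \ref{count}. Otherwise, apply that proposition over a finite extension where both have points, to get $\overline E\cong\overline{E'}$. One of $u,v$ is now nonconstant, so $\Hom_k(E',E)\neq0$. Therefore $\gk$ acts trivially on $\Hom_{\kb}(E',E)\cong\Z$, and the isomorphism is defined over $k$.

So $C$ and $C'$ are both $E$-torsors. As $\End_{\kb}(E)=\Z$, there is an integer $a$ with $u(x)-u(y)=a(x-y)$ for all $x,y\in C'(\kb)$. Taking $x=\sigma y$ gives $[C]=a[C']$. In the same way, $v$ shows that $[C']$ is a multiple of $[C]$. Hence the two classes generate the same group.

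If this group has order $1$, $2$, $3$, $4$ or $6$, its only generators are $\pm[C]$. Opposite torsors have the same underlying curve, so $L\cong k(C)$. \qed

\end{document}
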